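# A Short Proof of the Characterization of Maximal Lotteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandl, Brandt, and Seedig (Econometrica, 84(5), 1839–1880, 2016) showed that population-consistency and composition-consistency characterize maximal lotteries. We give a short, self-contained proof. A telescoping identity splits every preference profile, up to pairs of opposed voters, into profiles with at most one non-tied pair of alternatives. This identity and a relabeling argument replace the estimates and dimension counts of the original proof. A single inequality then shows that no maximal lottery can be omitted. The proof needs composition-consistency only for components of size two.

## 1 Introduction

Consistency axioms ask a voting rule to give compatible answers to related problems. Should an outcome that two committees accept separately survive their joint session? Should a proposal fare differently because a rival has been entered in several versions? The first question leads to *population-consistency*, which underlies the characterizations of scoring rules (Smith, 1973; Young, 1974, 1975) and of Kemeny's rule (Young and Levenglick, 1978). The second leads to independence of clones (Tideman, 1987) and its strengthening, *composition-consistency* (Laffond et al., 1996). Brandl, Brandt, and Seedig (2016), henceforth BBS, proved that exactly one probabilistic social choice function $f$ meets both demands: the function $\mathit{ML}$ that returns all *maximal lotteries* (Kreweras, 1965; Fishburn, 1984).

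The proof of BBS consists of fifteen lemmas. For the inclusion $f\subseteq\mathit{ML}$, it establishes Condorcet-consistency near the uniform profile by an induction with explicit estimates, decomposes matrices into cycles, and counts the dimensions of several spaces of profiles. For $\mathit{ML}\subseteq f$, it uses a determinant argument for supports of odd size and a second construction for supports of even size. Brandl and Brandt (2026) recently extended the theorem to real-valued probabilities and a weaker notion of continuity. They shorten the second inclusion by reducing even supports to odd ones, but retain the original argument for the first inclusion beyond two alternatives.

### Summary of Results

We prove the theorem of BBS under its original hypotheses. Three steps account for the simplification.

First, reversing a ranking by adjacent swaps yields an identity that reduces arbitrary profiles to two-alternative problems (Lemma 2).

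Second, this identity shows that no alternative can beat the entire support of a chosen lottery (Lemma 6). We match the support with copies of the offending alternative and exchange matched alternatives. No estimates, cycle decompositions, or dimension formulas are needed.

Third, one linear perturbation singles out any given vertex of the set of maximal lotteries (Lemma 8). The perturbed profiles need not have unique maximal lotteries, so determinants and the parity of the support play no role.

With two short modifications, the proof also yields the stronger theorem of Brandl and Brandt (2026).

Several ideas come from BBS: deriving neutrality by cloning, the squaring argument for two alternatives, obtaining Condorcet winners by mixing decomposable profiles, cloning and averaging to make a lottery uniform, contradicting decisiveness on an open set, and approximating vertices. Two-voter profiles with a single non-tied pair go back to McGarvey (1953), and cancelling rankings against their reverses is familiar from Young (1974). Selecting a solution by a small perturbation is a standard device in linear programming (Mangasarian and Meyer, 1979). The only results used without proof are the minimax theorem and basic facts about polytopes.

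## 2 Preliminaries

Alternatives are drawn from an infinite set $U$, and an *agenda* is a finite non-empty set $A\subseteq U$. We write $\mathcal L(A)$ for the set of rankings (linear orders) of $A$. Rankings are displayed as words such as $abc$, and $\bar\rho$ is the reverse of the ranking $\rho$.

A *profile* on $A$ is a non-zero vector $R\in\mathbb Q_{\ge0}^{\mathcal L(A)}$ of weights on rankings. Each ranking is identified with its unit vector. Reversing all rankings in $R$ gives $\bar R$, and deleting the alternatives outside $B\subseteq A$ gives $R|_B$.

The *margin* $M_R(x,y)$ is the weight of the rankings that put $x$ above $y$ minus the weight of those that put $y$ above $x$. The matrix $M_R$ is skew-symmetric and linear in $R$. We say that $x$ *beats* $y$ if $M_R(x,y)>0$, and that $x$ is a *Condorcet winner* if no alternative beats it.

A *lottery* is a probability distribution on $A$ with rational values, and $\Delta(A)$ is the set of lotteries. Alternatives are identified with degenerate lotteries, and lotteries are extended by zeros to larger agendas. Coefficients are rational unless stated otherwise.

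A *probabilistic social choice function (PSCF)* $f$ assigns to each profile $R$ on each agenda $A$ a non-empty convex set $f(R)\subseteq\Delta(A)$, with $f(tR)=f(R)$ for $t>0$. It must satisfy three conditions.

- *Continuity:* if $R^n\to R$, $p^n\to p\in\Delta(A)$, and $p^n\in f(R^n)$ for all $n$, then $p\in f(R)$.
- *Unanimity:* $f(ab)=\{a\}$ for all distinct $a,b\in U$.
- *Decisiveness:* on every agenda, the profiles $R$ with $|f(R)|=1$ are dense.

This is the model of BBS, except that they normalize the total weight to one. Since $f(tR)=f(R)$, the difference is only notational.

## 3 Population-consistency and Composition-consistency

The first axiom says that merging two electorates preserves every lottery on which they agree. For all profiles $R$ and $S$ on the same agenda,
$$f(R)\cap f(S)\subseteq f(R+S).\tag{population-consistency}$$
Thus the profiles at which a given lottery is chosen are closed under positive linear combinations.

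A non-empty set $B\subseteq A$ is a *component* of $R$ if its members are consecutive in every ranking of positive weight. Fix $b\in B$ and let $A'=(A\setminus B)\cup\{b\}$. For $p\in\Delta(A')$ and $q\in\Delta(B)$, the lottery $p\times_b q$ gives probability $p_x$ to $x\in A\setminus B$ and $p_bq_x$ to $x\in B$. The operation extends elementwise to sets. The second axiom says that one may first choose with the component collapsed to $b$, and then choose within it. Whenever $B$ is a component of $R$ and $b\in B$,
$$f(R)=f(R|_{A'})\times_b f(R|_B).\tag{composition-consistency}$$

## 4 Characterization of Maximal Lotteries

A lottery $p$ is *maximal* if $p^TM_Rq\ge0$ for every lottery $q$. By skew-symmetry, the set of maximal lotteries is
$$\mathit{ML}(R)=\{p\in\Delta(A):M_Rp\le0\}.$$

**Theorem 1** (BBS). *$\mathit{ML}$ is the unique PSCF that is both population-consistent and composition-consistent.*

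The full proof is in Appendices A and B. In outline, uniqueness is shown as follows.

On two alternatives, the axioms force majority rule. This determines $f$ on *elementary* profiles, in which the voters cancel out except on one pair of adjacent alternatives. Every profile becomes a sum of elementary profiles when suitable pairs of opposed voters are added. This has two consequences: Condorcet winners are chosen once these voters are added, and elementary profiles together with opposed pairs span the space of all profiles.

Suppose that some $x$ beats every alternative in the support of a chosen lottery. The first consequence provides many profiles at which both $x$ and a fixed second lottery are chosen. The second shows that these profiles span the whole space, which contradicts decisiveness. Cloning and averaging turn any non-maximal choice into this situation, so $f\subseteq\mathit{ML}$.

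Finally, let $p$ be a vertex of $\mathit{ML}(R)$ and let $c$ be a linear function maximized on $\mathit{ML}(R)$ only at $p$. If each margin $M_R(y,z)$ is changed by $(c_y-c_z)/n$, the resulting maximal lotteries converge to $p$. Continuity and convexity give $\mathit{ML}\subseteq f$.

## 5 Remarks

**Remark 1 (Size of components).** The uniqueness proof applies composition-consistency only when $|B|=2$. Theorem 1 therefore remains true when the axiom is restricted to such components.

**Remark 2 (Use of the assumptions).** Unanimity is invoked only in Lemma 4, decisiveness only in Lemmas 4 and 6, and continuity only in Lemmas 4 and 8. The infinite universe is needed to introduce new alternatives.

**Remark 3 (Weaker assumptions).** Brandl and Brandt (2026) allow real probabilities and weaken unanimity and continuity. Appendix C gives the two modifications that cover their setting. It is not needed for Theorem 1.

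# APPENDIX

## A Preliminaries

Let $K_R$ be the polytope of *real* probability vectors $p$ with $M_Rp\le0$, so that $\mathit{ML}(R)$ is its set of rational points. The minimax theorem (von Neumann, 1928) gives $K_R\neq\emptyset$. We use three standard facts about polytopes defined by rational inequalities. Their vertices are rational, each vertex is the unique maximizer of a rational linear function, and each rational point is a rational convex combination of vertices.

Let $R$ be a profile on $A$, $a\in A$, and $b\notin A$. To add $b$ as a *twin* of $a$, split the weight of each ranking in half, and insert $b$ directly above $a$ in one half and directly below $a$ in the other. The resulting profile $R^+$ restricts to $R$ and has $\{a,b\}$ as a component. The twins are tied with each other and have equal margins against all other alternatives.

A PSCF is *neutral* if $f(\pi(R))=\pi(f(R))$ for every renaming $\pi$, that is, every bijection from the agenda of $R$ to an agenda.

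**Lemma 1.** *Composition-consistency implies neutrality.*

*Proof.* Add $b$ as a twin of $a$, and apply composition-consistency with $a$ and then with $b$ representing the component. Merging the twins into $a$ maps $f(R^+)$ onto $f(R)$. Merging them into $b$ maps $f(R^+)$ onto $f(R')$, where $R'$ is $R$ with $a$ renamed to $b$. So $f$ commutes with giving one alternative an unused name. As $U$ is infinite, every renaming is a composition of such steps. ∎

A profile $Z$ is *symmetric* if $\bar Z=Z$. All its margins are zero. A profile $P$ is *elementary* on a pair $\{y,z\}$ if this pair is a component of $P$ and deleting one of its members (it does not matter which) leaves a symmetric profile. All margins of $P$ are zero, except possibly those between $y$ and $z$.

Suppose that $y$ is directly above $z$ in $\rho$, and that $\sigma$ arises from $\rho$ by swapping them. Then
$$\tfrac12(\rho+\bar\sigma)\tag{1}$$
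is elementary on $\{y,z\}$, and the margin of $y$ over $z$ is $1$. Fix one such profile $E^{yz}$ for each ordered pair. Every rational skew-symmetric matrix $N$ is the margin matrix of a profile: take $\sum_{N(y,z)>0}N(y,z)E^{yz}$, or a symmetric profile if $N=0$.

The next lemma decomposes the profile itself, rather than only its margins.

**Lemma 2.** *For every profile $R$ on at least three alternatives, there is a symmetric profile $Z$ such that*
$$R+Z=\sum_{\{y,z\}}R^{yz},$$
*where the sum has one term for each pair and $R^{yz}$ is elementary on $\{y,z\}$.*

*Proof.* Symmetric profiles are closed under positive linear combinations, and so are elementary profiles on a fixed pair. We may therefore assume that $R$ is a single ranking $\rho$.

Reverse $\rho$ by adjacent swaps: move its first alternative to the last place, its second alternative to the second-to-last place, and so on. This gives rankings $\rho=\rho_0,\rho_1,\dots,\rho_m=\bar\rho$, with each pair swapped exactly once. Since $\rho_0=\bar\rho_m=\rho$,
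$$\sum_{i=1}^{m}\tfrac12(\rho_{i-1}+\bar\rho_i)=\rho+\sum_{i=1}^{m-1}\tfrac12(\rho_i+\bar\rho_i).$$
The terms on the left have the form (1), one for each pair. The sum on the right is symmetric. ∎

For example, the swaps $abc\to bac\to bca\to cba$ give
$$\underbrace{(abc+cab)}_{\text{elementary on }\{a,b\}}+\underbrace{(bac+acb)}_{\text{on }\{a,c\}}+\underbrace{(bca+abc)}_{\text{on }\{b,c\}}=2\,abc+\underbrace{(bac+cab)+(bca+acb)}_{\text{symmetric}}.$$

## B Proof of the Characterization

### B.1 $\mathit{ML}$ Satisfies the Axioms

We begin with the easy direction. The uniqueness of maximal lotteries for odd margins, reproved here by a parity argument, is due to Laffond et al. (1997).

**Lemma 3.** *$\mathit{ML}$ is a population-consistent and composition-consistent PSCF.*

*Proof.* The vertices of $K_R$ lie in $\mathit{ML}(R)$, so this set is non-empty. Convexity, scale invariance, continuity, unanimity, and population-consistency are immediate from the condition $M_Rp\le0$. If $p,q\in\mathit{ML}(R)$, possibly equal, then $0\ge q^TM_Rp=-p^TM_Rq\ge0$. Hence
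$$(M_Rp)_x=0\quad\text{whenever }q_x>0.\tag{2}$$

For decisiveness, let $R$ have integer weights with an odd sum. Multiples of such profiles are dense, and all off-diagonal entries of $M_R$ are odd. Suppose that $p\ne q$ are both maximal, and scale $p-q$ to an integer vector $v$ with an odd entry $v_x$. Then $p_x>0$ or $q_x>0$, so (2) gives the contradiction
$$0=(M_Rv)_x\equiv\sum_{y\ne x}v_y=-v_x\pmod 2.$$

For composition-consistency, let $M'$ and $M''$ be the margin matrices of $R|_{A'}$ and $R|_B$. Every lottery on $A$ has the form $r=p\times_bq$, and
$$(M_Rr)_x=\begin{cases}(M'p)_x&\text{if }x\notin B,\\ (M'p)_b+p_b(M''q)_x&\text{if }x\in B.\end{cases}$$
So $r$ is maximal if $p$ and $q$ are. Conversely, let $r$ be maximal. Averaging the second line with weights $q_x$ gives $(M'p)_b\le0$, so $p$ is maximal. If $p_b>0$, then $(M'p)_b=0$ by (2), and $q$ is maximal too. If $p_b=0$, we can replace $q$ by a maximal lottery without changing $r$. ∎

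### B.2 Binary Choice

From now on, $f$ is a population-consistent and composition-consistent PSCF. It is neutral by Lemma 1.

**Lemma 4.** *$f=\mathit{ML}$ on agendas with two alternatives.*

*Proof.* For $t\in[0,1]$, let $I_t=\{p_a:p\in f(t\cdot ab+(1-t)\cdot ba)\}$. Neutrality gives $I_{1-t}=1-I_t$.

Let $\lambda\in I_t$ and $T=t\cdot abc+(1-t)\cdot cba$. Since $\{a,b\}$ is a component of $T$, some lottery in $f(T)$ gives $a$ probability $\lambda^2$. Since $\{b,c\}$ is also a component, $\lambda^2\in I_t$. Thus $I_t$ is closed under squaring, and likewise $1-I_t=I_{1-t}$.

Suppose that $I_t$ meets $(0,1)$. It then has elements arbitrarily close to $0$ and to $1$. By convexity, $I_t$ and $I_{1-t}$ contain all probabilities in $(0,1)$. By population-consistency, so does $I_s$ for every $s$ between $t$ and $1-t$. Decisiveness therefore forces $t=1/2$.

For $t\neq1/2$, the convex set $I_t$ is thus $\{0\}$ or $\{1\}$, and unanimity excludes $I_1=\{0\}$. If $I_t=\{0\}$ for some $t>1/2$, then $1\in I_{1-t}\cap I_1\subseteq I_t$, which is absurd. Hence $I_t=\{1\}$ for $t>1/2$ and $I_t=\{0\}$ for $t<1/2$. By continuity, $I_{1/2}$ contains $0$ and $1$, and by convexity it contains every probability. ∎

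The following consequences of the binary case are all that we need on larger agendas.

**Lemma 5.** *The following hold for profiles on an agenda $A$.*

*(i) If $p\in f(R)$ and $b$ is added as a twin of $a$, then $f(R^+)$ contains $p$ and every lottery obtained from $p$ by moving probability from $a$ to $b$.*

*(ii) If $Z$ is symmetric, then $f(Z)=\Delta(A)$.*

*(iii) If $P$ is elementary on $\{y,z\}$ and $M_P(y,z)\ge0$, then $f(P)$ contains every lottery $p$ with $p_z=0$.*

*(iv) If $|A|\ge3$, then for every $R$ there is a symmetric $Z$ such that $f(R+Z)$ contains $f(R)$ and all Condorcet winners of $R$.*

*Proof.* (i) The twins form a tied component, so this follows from composition-consistency and Lemma 4.

(ii) By population-consistency, it suffices to treat $Z=\rho+\bar\rho$. We use induction on $|A|$, the case $|A|=1$ being trivial. The top two alternatives $y,z$ of $\rho$ form a tied component. Hence $f(Z)=\Delta(A\setminus\{z\})\times_y\Delta(\{y,z\})=\Delta(A)$.

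(iii) By (ii), $f(P)=\Delta(A\setminus\{z\})\times_yf(P|_{\{y,z\}})$. The second factor contains $y$ by Lemma 4.

(iv) Take $Z$ and the profiles $R^{yz}$ from Lemma 2. By (ii) and population-consistency, $f(R)\subseteq f(R+Z)$. Let $x$ be a Condorcet winner of $R$. The members of any pair can be named $y,z$ so that $z\ne x$ and $M_R(y,z)\ge0$. Since $M_{R^{yz}}(y,z)=M_R(y,z)$, part (iii) gives $x\in f(R^{yz})$. Summing over all pairs yields $x\in f(R+Z)$. ∎

### B.3 $f\subseteq\mathit{ML}$

The next lemma is the core of the proof. We double the support of a hypothetical counterexample, so that any pair of alternatives can be relabeled into a position where its margin may be perturbed.

**Lemma 6.** *If $q\in f(R)$, then no alternative beats every alternative in the support of $q$.*

*Proof.* Suppose that $x$ beats every member of the support $B$ of $q$. In particular, $x\notin B$. For each $z\notin B\cup\{x\}$, add a large multiple of $E^{xz}$ to $R$, so that $x$ beats all other alternatives. Then add one twin $x_b$ of $x$ for each $b\in B$. By population-consistency and Lemma 5(iii) and (i), $q$ is still chosen.

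Call the new profile $R$ again, let $A$ be its agenda, and put
$$X=\{x\}\cup\{x_b:b\in B\},\qquad w=\tfrac12\,q+\tfrac12\sum_{b\in B}q_b\,x_b.$$
Note that $|A|\ge3$ and $w\neq x$. In $R$, the members of $X$ are tied with each other and beat all alternatives outside $X$.

Let $C$ be the set of profiles on $A$ at which both $x$ and $w$ are chosen, and let $V\subseteq\mathbb Q^{\mathcal L(A)}$ be its linear span. This space has three properties.

(a) *$V$ contains all symmetric profiles.* They lie in $C$ by Lemma 5(ii).

(b) *$V$ is invariant under exchanging $b$ and $x_b$, for each $b\in B$.* The exchange fixes $x$ and $w$, so it preserves $C$ by neutrality.

(c) *$V$ contains every profile $T$ such that $q\in f(T)$ and all members of $X$ are Condorcet winners of $T$.* By Lemma 5(iv), there is a symmetric $Z$ such that $f(T+Z)$ contains $q$ and all members of $X$. By convexity, it contains $w$. So $T+Z\in C$, and $T\in V$ by (a).

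We claim that $V$ contains every elementary profile $P$. Let $\{y,z\}$ be its pair. If the pair lies within $B$ or within $X$, one exchange as in (b) turns it into a pair with one member in each set. We may therefore assume that $\{y,z\}\not\subseteq X$ and $z\notin B$. Since $P+\bar P\in V$ by (a), we may replace $P$ by $\bar P$ if necessary and assume that $M_P(y,z)\ge0$.

Now $q\in f(P)$ by Lemma 5(iii), so $q\in f(R+\varepsilon P)$ for all $\varepsilon>0$. Adding $\varepsilon P$ changes no margin within $X$, and for small $\varepsilon$ the members of $X$ still beat all other alternatives. By (c), both $R$ and $R+\varepsilon P$ lie in $V$. Hence $P\in V$, as claimed.

By the claim, (a), and Lemma 2, $V$ contains every profile. So $C$ contains a basis of $\mathbb Q^{\mathcal L(A)}$. By population-consistency, it contains all combinations of this basis with positive coefficients. These form a non-empty open set of profiles at which two different lotteries are chosen, contrary to decisiveness. ∎

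Cloning and averaging reduce every violation of maximality to the case just excluded.

**Lemma 7.** *$f(R)\subseteq\mathit{ML}(R)$ for every profile $R$.*

*Proof.* Suppose that $p\in f(R)$ and $(M_Rp)_x>0$. Write $p=\frac1k(a_1+\dots+a_k)$, with repetitions allowed. For $i=1,\dots,k$ in turn, add a twin $b_i$ of $a_i$ and move probability $1/k$ to it. By Lemma 5(i), the uniform lottery $q$ on $B=\{b_1,\dots,b_k\}$ is chosen at the resulting profile $S$.

Let $T=\sum_\pi\pi(S)$, where $\pi$ ranges over the permutations of $B$ and fixes all other alternatives. Neutrality and population-consistency give $q\in f(T)$. But for every $b\in B$,
$$M_T(x,b)=(k-1)!\sum_{i=1}^kM_R(x,a_i)=k!\,(M_Rp)_x>0,$$
contrary to Lemma 6. ∎

### B.4 $\mathit{ML}\subseteq f$

The remaining inclusion follows from Lemma 7 by perturbing the margins.

**Lemma 8.** *$\mathit{ML}(R)\subseteq f(R)$ for every profile $R$.*

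*Proof.* By convexity, it suffices to show that $f(R)$ contains each vertex $p$ of $K_R$. Choose $c\in\mathbb Q^A$ such that $p$ is the unique maximizer of $c^Tq$ over $q\in K_R$. Let $S$ be a profile with $M_S(y,z)=c_y-c_z$ for all $y,z$, and pick any $q^n\in f(R+\frac1nS)$.

By Lemma 7, $q^n$ is maximal for $R+\frac1nS$. Since $M_Rp\le0$,
$$0\le(q^n)^T\bigl(M_R+\tfrac1nM_S\bigr)p\le\tfrac1n\,(q^n)^TM_S\,p=\tfrac1n\,(c^Tq^n-c^Tp).$$
Every accumulation point $q\in\mathbb R^A$ of the bounded sequence $(q^n)$ therefore lies in $K_R$ and satisfies $c^Tq\ge c^Tp$, so it equals $p$. Thus $q^n\to p$, and continuity gives $p\in f(R)$. ∎

Lemmas 3, 7, and 8 prove Theorem 1.

## C Weaker Assumptions

Brandl and Brandt (2026) state their theorem for finite electorates and reduce it to the following statement about rational profiles.

**Theorem 2** (Brandl and Brandt, 2026). *Theorem 1 remains true after the following three changes.*

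- *Lotteries and their convex combinations may have real coefficients.*
- *Unanimity is weakened to $f(ab)\ne\{b\}$.*
- *Continuity is weakened to the requirement that $p\in f(R)$ whenever, for some profile $S$, $f(nR+S)=\{p\}$ for all $n\ge1$.*

*Proof.* Lemmas 1–6 hold with the same proofs. The parity argument in Lemma 3 is applied to vertices of $K_R$, and Lemma 4 uses only the weakened conditions.

*Modification of Lemma 7.* Choose a rational $\delta$ with $0<\delta\le(M_Rp)_x$. The polytope $\{r\in\Delta(A):(M_Rr)_x\ge\delta\}$ contains $p$. Hence $p$ is a convex combination $\sum_j\alpha_jp^j$, with all $\alpha_j>0$, of rational lotteries satisfying $(M_Rp^j)_x>0$.

Construct a separate set $B_j$ of twins for each $p^j$ as before, and give each of its members probability $\alpha_j/|B_j|$. Sum over the permutations of the twins that preserve every $B_j$. The resulting lottery is still chosen, and $x$ beats its entire support, contrary to Lemma 6.

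*Modification of Lemma 8.* Like Brandl and Brandt, we pass to a support of odd size and make the lottery uniquely maximal along a sequence of profiles. Let $p$ be a vertex of $K_R$, and fix $a$ in its support. Below, $b$ ranges over the rest of the support. Add a twin $b'$ of each $b$ and split $p_b$ evenly between them. This gives a profile $T$ and a lottery $r\in\mathit{ML}(T)$, whose support we call $D$.

With $e_y$ denoting unit vectors, put
$$u_b=e_b-e_{b'},\qquad v_b=\frac{e_b+e_{b'}}{p_b}-\frac{e_a}{p_a}.$$
Choose $S$ so that $M_S$ agrees with $\sum_b(u_bv_b^T-v_bu_b^T)$ on $D\times D$ and $M_S(y,z)=1$ for $y\in D$, $z\notin D$. Fix $n\geq1$ and let $L=M_{nT+S}$. Since $u_b^Tr=v_b^Tr=0$, the vector $Lr$ is zero on $D$ and negative elsewhere.

Let $q\in\mathit{ML}(nT+S)$. By (2), $q$ is supported in $D$ and $Lq$ vanishes on $D$. Twins have equal rows in $M_T$, so $0=u_b^TLq=2v_b^Tq$. As $q$ sums to one, this forces $q_a=p_a$ and $q_b+q_{b'}=p_b$ for all $b$. Therefore $M_Tq=M_Tr$, which vanishes on $D$, and so $0=(Lq)_b=-(q_b-q_{b'})/p_b$. Hence $q=r$.

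By Lemma 7, $f(nT+S)=\{r\}$ for all $n\geq1$, so $r\in f(T)$. Merging the twins gives $p\in f(R)$ by composition-consistency, and convexity completes the proof. ∎
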